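\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Teich}[1][g,n]{\mathcal{T}_{#1}}
\newcommand{\Mod}[1][g,n]{\mathrm{Mod}_{#1}}
\newcommand{\moduli}[1][g,n]{\mathcal{M}_{#1}}
\newcommand{\ModA}[1][g,n]{\mathcal{A}_{#1}}
\newcommand{\TeichA}{\widetilde{\mathcal{A}}_{g,n}}
\newcommand{\bfm}{\boldsymbol{m}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\tN}{\widetilde{N}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
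\renewcommand{\Re}{\operatorname{Re}}

\title[Rigidity of Moduli Spaces of Affine Surfaces]{Holomorphic Rigidity of Moduli Spaces of Complex Affine Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apisa, Bainbridge, and Wang showed that the moduli space $\ModA$ of complex affine surfaces and its strata $\ModA(\bfm)$ are holomorphic affine bundles over $\moduli$, and asked whether $\ModA$ is a vector bundle. We show that these spaces are vector bundles exactly when $g\leq 1$.

For $g\geq 2$ we then prove that every holomorphic function on $\ModA(\bfm)$ comes from $\moduli[g]$, and that the inclusion is the only holomorphic map $\ModA(\bfm)\to\ModA$ over $\moduli$. An analogue of Royden's theorem follows: every biholomorphism between strata is a relabeling of the cone points.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

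\section{Introduction}

Let $X$ be a closed Riemann surface of genus $g$ and let $P=(p_1,\ldots,p_n)$ be distinct points of $X$. A \emph{complex affine structure} on $(X,P)$ is an atlas on $X\setminus P$ with transition maps $x\mapsto ax+b$ whose charts near $p_j$ are branches of $\int x^{m_j}h(x)\,dx$, with $h$ holomorphic and nonzero. The complex number $m_j$ is the \emph{order} of the cone point $p_j$. The orders sum to $2g-2$, and $\bfm=(m_1,\ldots,m_n)$ will always denote a tuple with this sum. We assume throughout that $n\geq1$ and $2g-2+n>0$.

Write $\ModA$ for the moduli space of affine surfaces with $n$ labeled cone points and $\ModA(\bfm)$ for the stratum with orders $\bfm$. These are the quotients of Teichm\"uller spaces $\TeichA$ and $\TeichA(\bfm)$ by the pure mapping class group $\Mod$. All quotients are taken as orbifolds, so that functions, sections, and maps are equivariant objects on Teichm\"uller spaces. A \emph{finite cover} of $\moduli$ means $\Teich/\Gamma$, where $\Gamma<\Mod$ has finite index.

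Building on work of Veech \cite{Vee93}, Apisa, Bainbridge, and Wang \cite[Theorem~1.1]{ABW23} proved that $\ModA(\bfm)\to\moduli$ is a holomorphic affine bundle modeled on the Hodge bundle $\bE$, whose fiber is the space $\Omega(X)$ of holomorphic one-forms. Likewise $\ModA\to\moduli$ is an affine bundle modeled on the spaces $\Omega(X,P)$ of one-forms with at most simple poles along $P$. They showed that both bundles become trivial over $\Teich$, and asked in \cite[\S\,3]{ABW23} whether $\ModA\to\moduli$ is an orbifold vector bundle. An affine bundle is a vector bundle precisely when it has a section, so our first result answers this question.

\begin{theorem}\label{T:Sections}
If $g\leq 1$, the maps $\ModA\to\moduli$ and $\ModA(\bfm)\to\moduli$ have holomorphic sections. If $g\geq 2$, none of them has a holomorphic section over any finite cover of $\moduli$.

Moreover, for $g\geq 2$ there are linearly independent classes $c_1,\ldots,c_n$ in $H^1(\moduli,\bE)$ such that the class of the affine bundle $\ModA(\bfm)$ is $\sum m_jc_j$ for every $\bfm$.
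\end{theorem}

Thus in genus at least two the strata are pairwise distinct as $\bE$-torsors. To distinguish them as complex orbifolds, one must control holomorphic maps that are not affine, or even polynomial, on the fibers. The following theorem does this and is the main step of the paper.

\begin{theorem}\label{T:Functions}
Let $g\geq 2$, let $\Gamma<\Mod$ have finite index, and let $V$ be a holomorphic vector bundle on $\moduli[g]$. Every $\Gamma$-invariant holomorphic section of the pullback of $V$ to $\TeichA(\bfm)$ is pulled back from $\Teich[g]$.

In particular, every holomorphic function on $\ModA(\bfm)$ is pulled back from $\moduli[g]$, and is constant if $g\geq3$.
\end{theorem}

No growth condition is imposed. The statement is global in an essential way, since over a small open subset of $\moduli[g]$ the holonomy of a curve is a holomorphic function that is not constant on the fibers. It also holds in genus two, where $\moduli[2]$ is affine and the total space of $\bE$ has many functions.

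\begin{theorem}\label{T:Rigidity}
Let $g\geq 2$. The inclusion is the only holomorphic map $\ModA(\bfm)\to\ModA$ over $\moduli$. Over a finite cover of $\moduli$, every such map is the translation by a holomorphic section of $\bE$ pulled back from $\Teich[g]$.
\end{theorem}

Combining this with rigidity theorems for $\moduli$, we obtain:

\begin{cor}\label{C:Royden}
Let $g\geq 2$.
\begin{itemize}
\item[(a)] Every biholomorphism $\ModA(\bfm)\to\ModA[g',n'](\bfm')$ or $\ModA\to\ModA[g',n']$ is a relabeling of the cone points. Hence $\ModA(\bfm)$ determines $g$, $n$, and $\bfm$ up to permutation. The automorphism group of $\ModA$ is the symmetric group $\mathfrak S_n$, and that of $\ModA(\bfm)$ is the stabilizer of $\bfm$ in $\mathfrak S_n$.
\item[(b)] If $g\geq4$ and $g'\leq 3\cdot 2^{g-3}$, every nonconstant holomorphic map $\ModA(\bfm)\to\ModA[g',n']$ is given by forgetting some cone points of order $0$ and relabeling the others.
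\end{itemize}
\end{cor}

The hypothesis $g\geq 2$ is sharp: by Theorem~\ref{T:Sections}, in lower genus all strata with given $(g,n)$ are isomorphic to $\bE$. For $g\geq2$, part (a) shows that $\ModA$ and its strata are not even abstractly biholomorphic to vector bundles of positive rank, since they have finitely many automorphisms.

We end the introduction with the earlier work on which this paper draws. The affine bundle of \cite{ABW23} was extended over the Deligne--Mumford compactification in \cite{ABW25}, where its tangent spaces and the derivative of the holonomy map are also computed. Invariant measures on related moduli spaces are studied in \cite{AS25}, and irregular singularities in \cite{BCT25}. To our knowledge, the existence of sections, and the holomorphic functions and maps of these spaces, had not been determined.

Computing the class of a torsor by applying $\dbar$ to a canonical smooth section is a standard method; see \cite{ZT87,BCFP21} for projective structures and \cite{BH21} for connections on a fixed curve. The compact curves of \S\,\ref{S:Torus} come from a known device, used by Gonz\'alez-Diez and Harvey \cite{GH91} to construct complete curves in moduli space. Theorem~\ref{T:Functions} is in the spirit of the non-Stein fiber bundles of Skoda \cite{Sko77} and C\oe ur\'e--Loeb \cite{CL85}, in which monodromy forces functions to be constant on fibers. Our proof uses pseudoconcavity in the sense of Andreotti \cite{And63}, together with a corrector of the kind used in homogenization. Corollary~\ref{C:Royden} is modeled on, and uses, the theorems of Royden \cite{Roy71} and Earle--Kra \cite{EK74}, and De Pool and Souto's improvement \cite{DS24} of a theorem of Antonakoudis, Aramayona, and Souto \cite{AAS18}.

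\section{The distance to a smooth section}\label{S:Section}

In this section we construct a smooth section of $\ModA(\bfm)\to\moduli$, compute its $\dbar$-derivative as the marked points move, and bound the Levi form of the squared distance to it. From now on $g\geq 2$ unless stated otherwise.

\subsection{Hodge theory and holonomy}

Let $(\Sigma,S)$ be the marking surface and $H=H^1(\Sigma,\cx)$. The Hermitian form $(\alpha,\beta)=i\int\alpha\wedge\bar\beta$ on $H$ does not depend on the complex structure. At $X\in\Teich[g]$ we have an orthogonal splitting $H=\bE\oplus\overline{\bE}$. The \emph{Hodge inner product} $\langle\cdot,\cdot\rangle$ equals $(\cdot,\cdot)$ on $\bE$ and $-(\cdot,\cdot)$ on $\overline\bE$. It is positive definite, and we write $|\cdot|$ for its norm.

We regard $\bE$ as a holomorphic subbundle of the trivial bundle with fiber $H$. If $v$ is a smooth section of $\bE$ and $\tau$ is a tangent vector of type $(1,0)$, write
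\[
\partial_\tau v=D_\tau v+\theta(\tau)v,\qquad D_\tau v\in\bE,\quad \theta(\tau)v\in\overline\bE .
\]
Here $D$ is the Chern connection and $\theta(\tau)\colon\bE\to\overline\bE$ is the derivative of the period map. We use the same notation for pullbacks of $\bE$, in which case $\theta(\tau)$ depends only on the image of $\tau$ in the tangent space of $\Teich[g]$.

We need the following facts from \cite[\S\S\,2--3]{ABW23}. A form $\alpha\in\Omega(X,P)$ acts on an affine structure $z$ by multiplying the derivatives of its charts by $e^{\int\alpha}$. We denote the result by $z+\alpha$. This action is simply transitive on the affine structures on $(X,P)$. It adds $\Res_{p_j}\alpha$ to $m_j$, and it multiplies the holonomy of a loop $\gamma$ by $e^{\int_\gamma\alpha}$. The orders and the holonomy are holomorphic functions on $\TeichA$.

Since $\TeichA$ is simply connected, the holonomy has a holomorphic logarithm
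\[
\xi\colon\TeichA\to H^1(\Sigma\setminus S,\cx),\qquad \xi(z+\alpha)=\xi(z)+[\alpha].
\]
On a stratum the values of $\xi$ on loops around the punctures are constant, so $d\xi$ takes values in $H$ there. The map $\xi$ is $\Mod$-equivariant up to additive constants, so $d\xi$ is equivariant.

\subsection{A smooth section}

Let $s_j(X,P)$ be the affine structure with order $2g-2$ at $p_j$, order $0$ at the other points, and $\Re\xi=0$. This is the flat structure of Troyanov \cite{Tro86}. It exists, is unique, and depends smoothly on $(X,P)$, because $\Re\colon\Omega(X)\to H^1(X,\mathbb R)$ is an isomorphism depending smoothly on $X$. The affine combination
\[
s_{\bfm}=\sum_j\frac{m_j}{2g-2}\,s_j
\]
is a smooth equivariant section of $\TeichA(\bfm)\to\Teich$. Decompose its derivative by type as
\[
\eta_{\bfm}=\dbar(\xi\circ s_{\bfm}),\qquad \zeta_{\bfm}=\partial(\xi\circ s_{\bfm}).
\]
We drop the subscript when $\bfm$ is fixed. If $z$ is a local holomorphic section of $\TeichA(\bfm)$, then $z-s_{\bfm}$ is a smooth section of $\bE$ and
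\begin{equation}\label{E:dbar}
\dbar(z-s_{\bfm})=-\eta_{\bfm}.
\end{equation}
So $\eta_{\bfm}$ takes values in $\bE$ and is a Dolbeault representative for the class of the affine bundle.

The fiber of $\Teich\to\Teich[g]$ over $X$ is the universal cover of the space of configurations of $n$ points in $X$. Let $\pr_j$ be the map from this fiber to $X$ that records the $j$th point.

\begin{prop}\label{P:Eta}
The form $\zeta_{\bfm}$ takes values in $\overline\bE$. There is a constant $\kappa=\pm2\pi$ such that, on the fiber of $\Teich$ over $X$ and for all $\alpha\in\Omega(X)$,
\[
\langle\alpha,\eta_{\bfm}\rangle=\kappa\sum_j\overline{m_j}\,\pr_j^*\alpha,\qquad
\langle\alpha,\overline{\zeta_{\bfm}}\rangle=-\kappa\sum_j m_j\pr_j^*\alpha .
\]
\end{prop}

\begin{proof}
Put $\xi_j=\xi\circ s_j$ and $\eta_j=\dbar\xi_j$. Since $\xi_j$ is purely imaginary, $\partial\xi_j=-\overline{\eta_j}$. Therefore
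\begin{equation}\label{E:Linear}
\eta_{\bfm}=\sum_j\frac{m_j}{2g-2}\,\eta_j,\qquad \zeta_{\bfm}=-\sum_j\frac{m_j}{2g-2}\,\overline{\eta_j},
\end{equation}
which proves the first claim.

Now fix $X$. Moving a point other than $p_j$ does not change $\xi_j$. Move $p_j$ from $p$ to $p'$ inside a small disk. Then $s_j$ changes by the action of $(2g-2)\rho$, where $\rho$ is the differential with simple poles of residues $1$ at $p'$ and $-1$ at $p$ and with purely imaginary periods. So $\xi_j$ changes by $(2g-2)[\rho]$, where $[\rho]\in H$ records the periods of $\rho$ on cycles avoiding the disk. Riemann's reciprocity law gives $\int_X[\rho]\wedge\alpha=\pm2\pi i\int_p^{p'}\alpha$, with a universal sign. Differentiating in $p'$,
\[
\int_X d\xi_j\wedge\alpha=\pm2\pi i\,(2g-2)\pr_j^*\alpha .
\]
Only the $\overline\bE$-component $-\overline{\eta_j}$ of $d\xi_j$ contributes to the left side, which thus equals $-i\langle\alpha,\eta_j\rangle$. Hence $\langle\alpha,\eta_j\rangle=\kappa(2g-2)\pr_j^*\alpha$, and \eqref{E:Linear} gives both formulas.
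\end{proof}

\subsection{The Levi form}

For $z\in\TeichA(\bfm)$ lying over $(X,P)$, put
\[
v=z-s_{\bfm}(X,P)\in\Omega(X),\qquad N=|v|^2 .
\]
Then $v$ is a smooth section of the pullback of $\bE$, and $N$ is an invariant function. A tangent vector to $\TeichA(\bfm)$ is determined by its projection $\tau$ to $\Teich$ and by the covariant derivative $a\in\bE$ of $v$ along it. Every pair $(\tau,a)$ occurs. Subscripts $t$ and $\bar t$ will denote derivatives along a holomorphic disk with coordinate $t$ and tangent vector $(\tau,a)$.

\begin{prop}\label{P:Levi}
We have $N_t=\langle a,v\rangle-\langle v,\eta(\bar\tau)\rangle$ and
\[
N_{t\bar t}\leq |a|^2+|\eta(\bar\tau)|^2+2|\zeta(\tau)|^2-\tfrac12|\theta(\tau)v|^2 .
\]
\end{prop}

\begin{proof}
Along the disk, abbreviate $\eta=\eta(\bar\tau)$, $\zeta=\zeta(\tau)$, and $\theta=\theta(\tau)$. As a function with values in $H$, we have $v=\xi-\xi\circ s_{\bfm}$ with $\xi$ holomorphic. Thus
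\[
v_t=a+\theta v,\qquad v_{\bar t}=-\eta,\qquad v_{t\bar t}=-\zeta_{\bar t}.
\]
Differentiating $N=(v,v)$ gives the formula for $N_t$. Next, $(\zeta,v)=0$ identically by Proposition~\ref{P:Eta}, so $(\zeta_{\bar t},v)=-(\zeta,v_t)=\langle\zeta,\theta v\rangle$. Therefore
\begin{align*}
N_{t\bar t}&=(v_t,v_t)+(v_{\bar t},v_{\bar t})+2\Re(v_{t\bar t},v)\\
&=|a|^2-|\theta v|^2+|\eta|^2-2\Re\langle\zeta,\theta v\rangle .
\end{align*}
The last term is at most $2|\zeta|^2+\frac12|\theta v|^2$.
\end{proof}

\section{Torus covers and sections}\label{S:Torus}

We now describe compact curves in $\moduli$ that pass through a dense set of points. Restricting to one of them proves Theorem~\ref{T:Sections}. We then place each curve in a one-parameter family, for use in \S\,\ref{S:Functions}.

\subsection{Compact curves of marked points}

\begin{definition}\label{D:Admissible}
Let $\omega\in\Omega(X)$ have simple zeros $q_1,\ldots,q_{2g-2}$, and suppose that its absolute periods form a lattice $\Lambda$. Let $f\colon X\to E=\cx/\Lambda$ be a primitive of $\omega$, and let $d$ be its degree. The triple $(X,\omega,P)$ is \emph{admissible} if the $n(2g-2)$ points $f(q_k)-f(p_j)$ of $E$ are distinct. In this case we put
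\[
B=\{(x_1,\ldots,x_n)\in X^n : f(x_1)-f(p_1)=\cdots=f(x_n)-f(p_n)\}.
\]
\end{definition}

Admissible triples are dense in the Hodge bundle over $\Teich$. Indeed, in period coordinates we may take the absolute periods in $\mathbb Q+i\mathbb Q$ and then choose the relative periods generically.

Given $\omega$, write $\alpha=\alpha'+\alpha''$ for the decomposition of $\alpha\in\Omega(X)$ with $\alpha'\in\cx\omega$ and $\alpha''\perp\omega$.

\begin{prop}\label{P:Curve}
For an admissible triple, $B$ is a smooth connected compact curve that contains $P$ and consists of tuples of distinct points. If $\alpha_1,\ldots,\alpha_n\in\Omega(X)$ and $\beta=\sum\pr_j^*\alpha_j$, then
\begin{equation}\label{E:Norm}
i\int_B\beta\wedge\bar\beta=d^{\,n-1}\Bigl(\Bigl|\sum_j\alpha_j'\Bigr|^2+\sum_j|\alpha_j''|^2\Bigr).
\end{equation}
\end{prop}

\begin{proof}
The curve $B$ is the fiber product of the covers $f_j=f-f(p_j)$ of $E$. These have disjoint branch loci, so $B$ is smooth. The points $f(p_j)$ are distinct, so each tuple in $B$ has distinct entries.

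Since $\Lambda$ is the full period lattice, $f_j$ does not factor through a nontrivial unbranched cover of $E$. So the normal subgroup generated by loops around the branch values of $f_j$ acts transitively on a fiber of $f_j$. It acts trivially on the fibers of the other covers. The monodromy is therefore transitive on the product of the fibers, and $B$ is connected.

Each $\pr_j\colon B\to X$ has degree $d^{\,n-1}$, and the form $\pr_j^*\omega$ does not depend on $j$. A form orthogonal to $\omega$ has zero trace on $E$. Integrating over the fibers of $B\to E$ then shows that $\pr_j^*\alpha_j''$ and $\pr_k^*\alpha_k''$ are orthogonal for $j\ne k$. Both are orthogonal to the pullback of $\omega$, and \eqref{E:Norm} follows.
\end{proof}

Thus $B$ maps to $\moduli$, and $\bE$ pulls back to the trivial bundle with fiber $\Omega(X)$. A finite connected cover of $B$ lifts to any given finite cover of $\moduli$. Passing to it multiplies the right side of \eqref{E:Norm} by its degree, and we will continue to call it $B$.

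By Proposition~\ref{P:Eta}, the restriction of $\eta_{\bfm}$ to $B$ is an antiholomorphic one-form with values in $\Omega(X)$. We will use that an antiholomorphic one-form on a compact curve vanishes if it is $\dbar$-exact.

\begin{proof}[Proof of Theorem~\ref{T:Sections}]
If $g\leq1$, then $\moduli$ has a finite Galois cover that is a smooth affine variety. In genus $0$ it is already one. In genus $1$, adding a level $3$ structure gives the complement of a divisor in a fiber power of the punctured universal curve over the affine curve $Y(3)$. By Cartan's Theorem~B, every holomorphic affine bundle on this cover has a section. Its average over the deck group descends to $\moduli$.

Let $g\geq 2$, and suppose that $z$ is a holomorphic section of $\ModA$ over a finite cover. This includes the case of a section of a stratum. Restrict $z$ to $B$. The orders of $z$ are holomorphic functions on $B$, so they form a constant tuple $\bfm$. By \eqref{E:dbar}, $\eta_{\bfm}$ is $\dbar$-exact on $B$, and so it vanishes there. But Proposition~\ref{P:Eta} gives $\langle\omega,\eta_{\bfm}\rangle=\kappa(2g-2)\pr_1^*\omega\neq0$, a contradiction.

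Finally, put $c_j=[\eta_j]/(2g-2)$. By \eqref{E:Linear}, the class of $\ModA(\bfm)$ is $\sum m_jc_j$. If $\sum r_jc_j=0$, then restricting to $B$ gives $\sum\overline{r_j}\pr_j^*\alpha=0$ for all $\alpha\in\Omega(X)$. Taking $\alpha\neq0$ orthogonal to $\omega$ and applying \eqref{E:Norm}, we find that every $r_j$ is zero.
\end{proof}

\subsection{Families of torus covers}

\begin{prop}\label{P:Family}
Let $(X,\omega,P)$ be admissible, with $(X,P)\in\Teich$, and let $\Gamma<\Mod$ have finite index. There are a smooth affine curve $C$, a point $c_0\in C$, a proper holomorphic submersion $\pi\colon\cB\to C$ with connected fibers, and a holomorphic map $\cB\to\Teich/\Gamma$ with the following properties.
\begin{enumerate}
\item The underlying family of unmarked surfaces is pulled back from $C$.
\item Each fiber $B_c$ is a finite cover of the curve of an admissible triple. The degree of this cover and the degree $d$ do not depend on $c$.
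\item The fiber $B_{c_0}$ covers the curve of $(X,\omega,P)$ and passes through the image of $(X,P)$.
\item The map $\theta(\tau)\colon\bE\to\overline\bE$ is invertible for $0\neq\tau\in T_{c_0}C$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider elliptic curves $E$ with points $b_1,\ldots,b_{2g-2}$ and $e_1,\ldots,e_n$ such that the differences $b_k-e_j$ are distinct. Adding the datum of a degree $d$ cover $f\colon X\to E$, simply branched over the $b_k$, gives a Hurwitz stack. It is algebraic and \'etale over the moduli stack of the tuples $(E,b_k,e_j)$. Choose a smooth connected affine \'etale chart $Y$ with a point $c_0$ representing the given cover, with $b_k=f(q_k)$ and $e_j=f(p_j)$. The conditions $f(x_1)-e_1=\cdots=f(x_n)-e_n$ define a smooth proper family over $Y$. Surjectivity of $f$ on fundamental groups persists in the family, so each fiber is the curve of an admissible triple.

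For $\tau\in T_{c_0}Y$, the map $\theta(\tau)$ is invertible exactly when the symmetric form $Q_\tau(\alpha,\beta)=\int_X\theta(\tau)\alpha\wedge\beta$ on $\Omega(X)$ is nondegenerate. By Rauch's variational formula \cite{Rau59}, if $\tau$ fixes $E$ and moves only $b_k$, then $Q_\tau(\alpha,\beta)$ is a nonzero multiple of $\Res_{q_k}(\alpha\beta/\omega)$. In a local coordinate this is a nonzero multiple of $\alpha(q_k)\beta(q_k)$.

Only multiples of $\omega$ vanish at all of the $q_k$. So there are $g-1$ of these points at which evaluation identifies $\Omega(X)/\cx\omega$ with $\cx^{g-1}$. Moving the corresponding branch values gives a vector $\tau_1$ for which $Q_{\tau_1}$ has kernel $\cx\omega$. Let $\tau_0$ be a vector that changes the modulus of $E$ to first order. Since $\omega$ is pulled back from $E$, the number $Q_{\tau_0}(\omega,\omega)$ is $d$ times the corresponding number for $E$, and is nonzero. The coefficient of $T^{g-1}$ in $\det(Q_{\tau_0}+TQ_{\tau_1})$ is therefore nonzero, and $Q_\tau$ is nondegenerate for some $\tau=\tau_0+T\tau_1$.

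Restrict the family to a smooth affine curve $C\subset Y$ through $c_0$ tangent to $\tau$. This proves the proposition when $\Gamma=\Mod$. In general, pull back the cover $\Teich/\Gamma\to\moduli$ to $\cB$, take the component through the given point, and take the Stein factorization of its map to $C$. This replaces $C$ and the fibers by finite unbranched covers.
\end{proof}

\section{Holomorphic functions on $\ModA(\bfm)$}\label{S:Functions}

Fix a family $\pi\colon\cB\to C$ as in Proposition~\ref{P:Family}, and let $Z\to\cB$ be the pullback of the affine bundle $\ModA(\bfm)$. In this section we prove the following statement and deduce Theorem~\ref{T:Functions} from it.

\begin{prop}\label{P:Liouville}
Every holomorphic function on $Z$ is constant on the part of $Z$ lying over $B_{c_0}$.
\end{prop}

We will show that this noncompact set lies in the holomorphic hull of a compact subset of $Z$. To do so, we construct a function $\Psi$ whose level sets are pseudoconcave where $|v|$ is large. One negative direction comes from the curvature of $\bE$ along $C$, and a second comes from the form $\eta$ along the fibers $B_c$. Two directions are needed in order to find one that is tangent to a level set.

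\subsection{Two auxiliary functions}

Let $c\in C$ and let $u\in\bE_c$ be a unit vector. For a constant $\lambda>0$ and a tangent vector $\tau$ to $\cB$ at a point of $B_c$, put
\[
\ell_u(\tau)=-\langle u,\eta(\bar\tau)\rangle,\qquad
h_u(\tau)=\lambda|\ell_u(\tau)|^2-|\eta(\bar\tau)|^2-2|\zeta(\tau)|^2 .
\]
Then $\ell_u$ is complex linear and $h_u$ is a Hermitian form. We identify a Hermitian form $h$ on $B_c$ with the two-form $h(\partial_p)\,i\,dp\wedge d\bar p$, where $p$ is a local coordinate.

Let $M=\sum|m_j|^2$, which is positive. By Proposition~\ref{P:Eta} and \eqref{E:Norm}, there is a constant $k>0$, independent of $c$ and $u$, such that
\begin{gather*}
\int_{B_c}|\ell_u|^2=k\bigl((2g-2)^2|u'|^2+M|u''|^2\bigr)\geq k\min\{(2g-2)^2,M\},\\
\int_{B_c}|\eta|^2=\int_{B_c}|\zeta|^2=k\bigl((2g-2)^2+(g-1)M\bigr).
\end{gather*}
The second line is obtained by summing over an orthonormal basis of $\bE_c$. We may therefore fix $\lambda$ so that
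\[
I(c,u):=\int_{B_c}h_u>0\qquad\text{for all $c\in C$ and all unit vectors $u\in\bE_c$.}
\]
It is important that a single $\lambda$ works on all of the noncompact curve $C$.

Choose area forms $\nu_c$ on $B_c$ of total mass one, depending smoothly on $c$. Let $\psi_u$ be the real function on $B_c$ with
\[
i\partial\dbar\psi_u=h_u-I(c,u)\,\nu_c,\qquad\int_{B_c}\psi_u\,\nu_c=0 .
\]
It depends smoothly on $(c,u)$, and depends on $u$ only through the line $\cx u$. So the $\psi_u$ form a smooth function $\psi$ on the complement of the zero section of $\bE\to\cB$, invariant under scaling by $\cx^*$. By construction,
\begin{equation}\label{E:Corrector}
\psi_{p\bar p}-h_u(\partial_p)<0 .
\end{equation}

The second function lives on $C$. Fix a Hermitian metric on $C$, and a relatively compact disk $U\ni c_0$ such that $\theta$ is invertible on $\overline U$. Let $\overline C$ be the smooth compactification of $C$. Choose a smooth real two-form $\rho$ on $\overline C$ that is positive on $\overline C\setminus U$ and whose integral is minus the number of punctures. Solve
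\[
i\partial\dbar G=\rho+\sum_{x\in\overline C\setminus C}\delta_x
\]
on $\overline C$. The function $G$ is smooth on $C$, is strictly subharmonic on $C\setminus U$, and tends to $-\infty$ at the punctures. Put $\varphi=1+\epsilon G$, where $\epsilon>0$. Then $C_0=\{\varphi\geq0\}$ is a compact subset of $C$.

We claim that for small $\epsilon$ we have $\varphi\geq\frac12$ on $\overline U$, and that there is $\delta>0$ such that
\begin{equation}\label{E:Base}
\tfrac12|\theta(\dot c)v|^2+(\lambda+1)\,r\,\frac{\varphi_{t\bar t}}{\varphi}\geq\delta|v|^2|\dot c|^2
\end{equation}
whenever $\varphi(c)>0$, $v\in\bE_c$, and $\frac12|v|^2\leq r\leq2|v|^2$. Here $\dot c\in T_cC$ is the tangent vector along which $\varphi_{t\bar t}$ is computed. On $\overline U$, the first term is at least a fixed positive multiple of $|v|^2|\dot c|^2$ and the second is $O(\epsilon|v|^2|\dot c|^2)$. So the claim holds there for small $\epsilon$, which we now fix. On the compact set $C_0\setminus U$, the function $\varphi$ is bounded and strictly subharmonic, so the second term alone gives the bound.

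\subsection{Pseudoconcavity}

Evaluating $\psi$ at $v=z-s_{\bfm}$ makes it a function on $\{v\neq0\}\subset Z$, which is bounded over $C_0$. Put $\tN=N+\psi$. Choose $R$ so large that $\frac12N\leq\tN\leq2N$ wherever $\varphi\geq0$ and $|v|\geq R$, and define
\[
\Psi=\log\tN-(\lambda+1)\log\varphi\qquad\text{on}\qquad Z_R=\{\varphi>0,\ |v|>R\}.
\]

\begin{prop}\label{P:Disks}
If $R$ is large enough, then every $z\in Z_R$ is the center of a holomorphic disk in $Z_R$ on which $\Psi<\Psi(z)$ away from the center.
\end{prop}

\begin{proof}
Let $u=v/|v|$, and consider the two-dimensional subspace
\[
W=\{(\tau,a): a=\lambda\,\ell_u(\tau)\,u\}\subset T_zZ .
\]
For vectors in $W$, Proposition~\ref{P:Levi} gives $N_t=(\lambda+1)|v|\,\ell_u(\tau)$. Since $|a|^2=\lambda^2|\ell_u(\tau)|^2$ and $\lambda^2-\lambda(\lambda+1)=-\lambda$, it also gives
\begin{equation}\label{E:Main}
N_{t\bar t}-\frac{\lambda}{\lambda+1}\frac{|N_t|^2}{N}\leq-h_u(\tau)-\tfrac12|\theta(\tau)v|^2 .
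\end{equation}

We next estimate the effect of $\psi$. Cover $\pi^{-1}(C_0)$ by finitely many relatively compact charts $(c,p)$ in which $\pi(c,p)=c$. On each, choose a holomorphic frame of $\bE$ pulled back from $C$ and a holomorphic section of $Z$. This gives holomorphic coordinates $(c,p,w)$ on $Z$ in which $v=w-\sigma(c,p)$, with $\sigma$ smooth. Write $\tau=(\dot c,\dot p)$ and $|\tau|^2=|\dot c|^2+|\dot p|^2$. All constants below are independent of $z$ and of $R\geq1$.

Take the disk to be a straight line in these coordinates, tangent to a vector of $W$. We have $a=O(|\tau|)$, and the connection form of $D$ involves only $dc$. So the coordinates of $v$ satisfy
\[
v_t=O(|\tau|+|\dot c||v|),\qquad v_{\bar t}=O(|\tau|),\qquad v_{t\bar t}=O(|\tau|^2).
\]
Since $\psi(c,p,v)$ is homogeneous of degree zero in $v$, any of its partial derivatives that has order $j$ in $(v,\bar v)$ is $O(|v|^{-j})$. The chain rule gives
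\[
\psi_t=O(|\tau|),\qquad \psi_{t\bar t}=\psi_{p\bar p}|\dot p|^2+O(\mathcal E),
\qquad\text{where }\ \mathcal E=|\dot c||\tau|+\frac{|\tau|^2}{|v|}.
\]
As $N_t=O(|v||\tau|)$ and $\psi$ is bounded, we get $|\tN_t|^2/\tN=|N_t|^2/N+O(\mathcal E)$. Also $h_u(\tau)=h_u(\partial_p)|\dot p|^2+O(\mathcal E)$. By compactness, the left side of \eqref{E:Corrector} is at most some constant $-\delta_1<0$. Thus \eqref{E:Main} yields
\begin{equation}\label{E:Corrected}
\tN_{t\bar t}-\frac{\lambda}{\lambda+1}\frac{|\tN_t|^2}{\tN}\leq-\delta_1|\dot p|^2-\tfrac12|\theta(\tau)v|^2+O(\mathcal E).
\end{equation}

Since $W$ has dimension two, it contains a nonzero vector with $\Psi_t=0$. For this vector $\tau\neq0$ and $\tN_t/\tN=(\lambda+1)\varphi_t/\varphi$. Using the latter to eliminate $\varphi_t$, and then applying \eqref{E:Corrected} and \eqref{E:Base} with $r=\tN$, we obtain
\begin{align*}
\tN\,\Psi_{t\bar t}&=\tN_{t\bar t}-\frac{\lambda}{\lambda+1}\frac{|\tN_t|^2}{\tN}-(\lambda+1)\tN\,\frac{\varphi_{t\bar t}}{\varphi}\\
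&\leq-\delta_1|\dot p|^2-\delta|v|^2|\dot c|^2+O\bigl(|\dot c||\tau|+|\tau|^2/|v|\bigr).
\end{align*}
This is negative once $R$ is large enough.

Finally, $\partial\Psi\neq0$ at $z$, because scaling $v$ changes $N$ but neither $\psi$ nor $\varphi$. So we can add a quadratic term to the straight line to cancel the $t^2$ and $\bar t^2$ terms in the Taylor expansion of $\Psi$. On the resulting disk $\Psi=\Psi(z)+\Psi_{t\bar t}|t|^2+o(|t|^2)$, and a small subdisk has the required property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Liouville}]
Fix $R$ as in Proposition~\ref{P:Disks}. For $T>0$, the sets
\[
K=\{\varphi\geq0,\ |v|\leq R\},\qquad K_T=K\cup\{\varphi\geq0,\ |v|\geq R,\ \tN\leq T\varphi^{\lambda+1}\}
\]
are compact subsets of $Z$, and $K_T\setminus K=\{z\in Z_R:\Psi(z)\leq\log T\}$.

Let $F$ be holomorphic on $Z$. We claim that $\max_{K_T}|F|=\max_K|F|$. If not, the set $A\subset K_T$ on which $|F|$ attains its maximum is a compact subset of $Z_R$. Choose $z\in A$ minimizing $\Psi$. The disk of Proposition~\ref{P:Disks} centered at $z$ lies in $K_T$. By the maximum principle $|F|$ is constant on it, so it lies in $A$. This contradicts the choice of $z$.

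Since $\varphi(c_0)>0$, every point over $B_{c_0}$ belongs to some $K_T$. So $F$ is bounded over $B_{c_0}$. By Liouville's theorem it is constant on each affine fiber there. It thus descends to the compact connected curve $B_{c_0}$, and is constant.
\end{proof}

\subsection{Descent to $\Teich[g]$}

For $g\geq3$, the closure of $\moduli[g]$ in the Satake compactification of the moduli space of abelian varieties has boundary of codimension at least two. We write $\moduli[g]^*$ for its normalization. It follows from Hartogs' theorem that holomorphic functions on $\moduli[g]$ are constant. The same is true on finite covers, by taking symmetric functions of the values on a fiber.

\begin{proof}[Proof of Theorem~\ref{T:Functions}]
Let $F$ be a $\Gamma$-invariant section of $V$ over $\TeichA(\bfm)$, and let $(X,\omega,P)$ be admissible. Pull $F$ back to the space $Z$ above. The bundle $V$ is pulled back from $C$, and holomorphic vector bundles on a noncompact Riemann surface are trivial. So $F$ is a tuple of holomorphic functions on $Z$. By Proposition~\ref{P:Liouville}, it is constant over $B_{c_0}$.

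In particular $F$ is constant on the fiber of $\TeichA(\bfm)$ over $(X,P)$. Such points are dense in $\Teich$, so $F$ descends to $\Teich$.

The bundle $V$ is canonically trivial along the fibers of $\Teich\to\Teich[g]$. Choose coordinates $x_j$ near the $p_j$, let $F_j$ be the derivative of $F$ with respect to the position of $p_j$, and write $\omega=\omega_j\,dx_j$ at $p_j$. When all $\omega_j\neq0$, the curve $B$ is tangent at $P$ to $(1/\omega_1,\ldots,1/\omega_n)$. Hence
\begin{equation}\label{E:Rel}
\sum_j F_j/\omega_j=0 .
\end{equation}
By density and continuity, \eqref{E:Rel} holds for every triple $(X,\omega,P)$ with all $\omega_j\neq0$.

For generic $P$, the points $p_j$ have distinct images under the canonical map. Letting $\omega$ tend to a form that vanishes at $p_j$ and at no other marked point, we see from \eqref{E:Rel} that $F_j=0$. So every $F_j$ vanishes identically. The fibers of $\Teich\to\Teich[g]$ are connected, so $F$ descends to $\Teich[g]$. The last statement of the theorem is the case where $V$ is trivial and $\Gamma=\Mod$.
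\end{proof}

\section{Holomorphic maps between strata}\label{S:Maps}

Theorem~\ref{T:Functions} will force a map between strata to be affine on the fibers, and the curves $B$ will then force it to be a translation. We first rule out translations. For $g\geq5$, the next statement also follows, by squaring, from the theorem of Favale, Pirola, and Torelli \cite{FPT20} that $\moduli[g]$ has no nonzero holomorphic one-forms.

\begin{prop}\label{P:NoSections}
For $g\geq2$, the bundle $\bE\to\moduli[g]$ has no nonzero holomorphic section.
\end{prop}

\begin{proof}
If $g=2$, the hyperelliptic involution acts trivially on $\Teich[2]$ and by $-1$ on $\bE$, so an invariant section is zero.

Let $g\geq3$ and suppose that $\alpha$ is a nonzero section. It extends over the Deligne--Mumford compactification $\overline{\mathcal M}_g$ by \cite[Appendix]{CFG20}. We include a short argument, since no growth condition on $\alpha$ is assumed. Some power $(\det\bE)^k$ extends to a line bundle on $\moduli[g]^*$. Let $e$ be a frame of it near a boundary point. The curvature of $\bE$ is semipositive and hence bounded by its trace, so $\log|\alpha|^2-\frac1k\log|e|^2$ is plurisubharmonic. A plurisubharmonic function on a normal space extends across an analytic set of codimension at least two \cite{GR56}, so this function is locally bounded above on $\moduli[g]^*$. Now work in a chart of $\overline{\mathcal M}_g$ with a local frame of the extended Hodge bundle. There the Hodge metric is bounded below and grows at most logarithmically, and $e$ pulls back to a frame of $(\det\bE)^k$. So the coefficients of $\alpha$ grow at most like a power of a logarithm, and they extend holomorphically.

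It follows that $\alpha^2$ is a section of the direct image of the square of the relative dualizing sheaf. That is, $\alpha^2$ is a one-form on $\overline{\mathcal M}_g$ with logarithmic poles along the boundary. Logarithmic forms on a smooth projective variety are closed \cite[Corollaire~3.2.14]{Del71}. Applying this on a smooth projective variety that is generically finite over $\overline{\mathcal M}_g$, with normal crossing boundary, shows that $\alpha^2$ is closed. Since $H^1(\Mod[g],\cx)=0$ \cite{Mum67}, it is the differential of a holomorphic function on $\moduli[g]$. That function is constant, so $\alpha=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Rigidity}]
Let $\Phi\colon\TeichA(\bfm)\to\TeichA$ be a $\Gamma$-equivariant holomorphic map over $\Teich$. The orders of $\Phi(z)$ are $\Gamma$-invariant holomorphic functions of $z$. By Theorem~\ref{T:Functions}, they form a tuple $\bfm'=\bfm'(X)$ depending only on $X\in\Teich[g]$. The derivative of $\Phi$ along the affine fibers is then a $\Gamma$-invariant holomorphic section of $\End\bE$. By Theorem~\ref{T:Functions} again, it is an endomorphism $L=L(X)$ depending only on $X$. Thus
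\[
\Phi(z)-s_{\bfm'}=L(z-s_{\bfm})+\phi ,
\]
where $\phi$ is a smooth $\Gamma$-invariant section of $\bE$ over $\Teich$.

Restrict to the curve $B$ of an admissible triple $(X,\omega,P)$, on which $\bfm'$ and $L$ are constant. Taking $z$ to be a local holomorphic section and using \eqref{E:dbar}, we get $\dbar\phi=L\eta_{\bfm}-\eta_{\bfm'}$. The right side is antiholomorphic, so it vanishes. Let $L^*$ be the adjoint of $L$. By Proposition~\ref{P:Eta},
\[
\sum_j\pr_j^*\bigl(\overline{m_j}\,L^*\alpha-\overline{m_j'}\,\alpha\bigr)=0\qquad\text{for all }\alpha\in\Omega(X).
\]
Both $\bfm$ and $\bfm'$ sum to $2g-2\neq0$, so \eqref{E:Norm} gives
\[
(L^*\alpha)'=\alpha',\qquad \overline{m_j}\,(L^*\alpha)''=\overline{m_j'}\,\alpha''\quad\text{for every }j.
\]
Summing over $j$ shows that $(L^*\alpha)''=\alpha''$, so $L$ is the identity. Taking $\alpha''\neq0$ then shows that $\bfm'=\bfm$. By density, both conclusions hold for all $X$.

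Hence $\Phi(z)=z+\phi$, and $\phi$ is holomorphic. By Theorem~\ref{T:Functions}, $\phi$ is pulled back from $\Teich[g]$. If $\Gamma=\Mod$, then $\phi$ is a section of $\bE$ over $\moduli[g]$, and it vanishes by Proposition~\ref{P:NoSections}.
\end{proof}

To prove Corollary~\ref{C:Royden}, we use the following two results.

\begin{theorem}[Royden \cite{Roy71}, Earle--Kra \cite{EK74}]\label{T:EK}
If $g\geq2$ and $n\geq1$, every biholomorphism $\Teich\to\Teich[g',n']$ is induced by an orientation-preserving homeomorphism of the punctured marking surfaces. In particular $(g',n')=(g,n)$.
\end{theorem}

\begin{theorem}[De Pool--Souto {\cite[Theorem~1.1]{DS24}}]\label{T:DS}
If $g\geq4$ and $g'\leq3\cdot2^{g-3}$, every nonconstant holomorphic map of orbifolds $\moduli\to\moduli[g',n']$ is a forgetful map, up to relabeling. In particular $g'=g$ and $n'\leq n$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{C:Royden}]
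Lift the given map $\Phi$ to Teichm\"uller spaces. The space $\Teich[g',n']$ is a bounded domain, so by Liouville's theorem $\Phi$ sends affine fibers into affine fibers. It therefore covers an equivariant holomorphic map $\Teich\to\Teich[g',n']$.

In case (a), the same applies to $\Phi^{-1}$, so the map of bases is a biholomorphism. By Theorem~\ref{T:EK}, after relabeling the cone points and changing the lift, we may assume that it is the identity. Since $\Mod$ acts faithfully on $\Teich$, the map $\Phi$ is then a map over $\moduli$. By Theorem~\ref{T:Rigidity}, it is the inclusion on each stratum. Distinct relabelings are distinct already on $\moduli$, which gives the automorphism groups.

In case (b), suppose first that the map of bases is constant. Then $\Phi$ takes values in one affine space, on which $\Mod$ acts through a finite group. The coordinates of $\Phi$ are invariant under a subgroup of finite index, so they are constant by Theorem~\ref{T:Functions}. This is excluded. By Theorem~\ref{T:DS}, we may thus assume after relabeling that the map of bases forgets the last $n-n'$ points. Regarding these as cone points of order $0$ for $\Phi(z)$ turns $\Phi$ into a holomorphic map $\ModA(\bfm)\to\ModA$ over $\moduli$. By Theorem~\ref{T:Rigidity} this is the inclusion. So the forgotten points have order $0$ in $\bfm$, and $\Phi$ is the map that forgets them.
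\end{proof}

\begin{rem}
For $g\geq2$, Theorem~\ref{T:Functions} shows that no finite cover of $\ModA(\bfm)$ is Stein, although $\TeichA(\bfm)\cong\Teich\times\cx^g$ is Stein by \cite[Theorem~1.1]{ABW23}. It would be interesting to know whether, for $g\geq3$, the translations allowed by Theorem~\ref{T:Rigidity} can occur on some finite cover.
\end{rem}

\begin{thebibliography}{BCFP21}

\bibitem[AAS18]{AAS18} S.~Antonakoudis, J.~Aramayona, and J.~Souto, \emph{Holomorphic maps between moduli spaces}, Ann. Inst. Fourier \textbf{68} (2018).

\bibitem[ABW23]{ABW23} P.~Apisa, M.~Bainbridge, and J.~Wang, \emph{Moduli spaces of complex affine and dilation surfaces}, J. Reine Angew. Math. \textbf{796} (2023). References are to arXiv:2204.05257.

\bibitem[ABW25]{ABW25} P.~Apisa, M.~Bainbridge, and J.~Wang, \emph{Holonomy of affine surfaces}, arXiv:2508.00100.

\bibitem[And63]{And63} A.~Andreotti, \emph{Th\'eor\`emes de d\'ependance alg\'ebrique sur les espaces complexes pseudo-concaves}, Bull. Soc. Math. France \textbf{91} (1963).

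\bibitem[AS25]{AS25} P.~Apisa and N.~Salter, \emph{Invariant measures on moduli spaces of twisted holomorphic 1-forms and strata of dilation surfaces}, arXiv:2507.10685.

\bibitem[BCFP21]{BCFP21} I.~Biswas, E.~Colombo, P.~Frediani, and G.~P. Pirola, \emph{A Hodge theoretic projective structure on Riemann surfaces}, arXiv:1912.08595.

\bibitem[BCT25]{BCT25} X.~Buff, A.~Ch\'eritat, and G.~Tahar, \emph{The affine geometry of meromorphic connections with irregular singularities}, arXiv:2510.05677.

\bibitem[BH21]{BH21} I.~Biswas and J.~Hurtubise, \emph{A canonical connection on bundles on Riemann surfaces and Quillen connection on the theta bundle}, arXiv:2102.00624.

\bibitem[CFG20]{CFG20} F.~Cl\'ery, C.~Faber, and G.~van~der Geer, \emph{Concomitants of ternary quartics and vector-valued Siegel and Teichm\"uller modular forms of genus three}, Selecta Math. \textbf{26} (2020); arXiv:1908.04248.

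\bibitem[CL85]{CL85} G.~C\oe ur\'e and J.-J. Loeb, \emph{A counterexample to the Serre problem with a bounded domain of $\cx^2$ as fiber}, Ann. of Math. \textbf{122} (1985).

\bibitem[Del71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971).

\bibitem[DS24]{DS24} R.~De~Pool and J.~Souto, \emph{Holomorphic maps between moduli spaces II}, arXiv:2412.01257.

\bibitem[EK74]{EK74} C.~J. Earle and I.~Kra, \emph{On isometries between Teichm\"uller spaces}, Duke Math. J. \textbf{41} (1974).

\bibitem[FPT20]{FPT20} F.~F. Favale, G.~P. Pirola, and S.~Torelli, \emph{Holomorphic 1-forms on the moduli space of curves}, arXiv:2009.10490.

\bibitem[GH91]{GH91} G.~Gonz\'alez-Diez and W.~J. Harvey, \emph{On complete curves in moduli space, I and II}, Math. Proc. Cambridge Philos. Soc. \textbf{110} (1991).

\bibitem[GR56]{GR56} H.~Grauert and R.~Remmert, \emph{Plurisubharmonische Funktionen in komplexen R\"aumen}, Math. Z. \textbf{65} (1956).

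\bibitem[Mum67]{Mum67} D.~Mumford, \emph{Abelian quotients of the Teichm\"uller modular group}, J. Analyse Math. \textbf{18} (1967).

\bibitem[Rau59]{Rau59} H.~E. Rauch, \emph{Weierstrass points, branch points, and moduli of Riemann surfaces}, Comm. Pure Appl. Math. \textbf{12} (1959).

\bibitem[Roy71]{Roy71} H.~L. Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, Advances in the Theory of Riemann Surfaces, Ann. of Math. Studies \textbf{66}, Princeton Univ. Press, 1971.

\bibitem[Sko77]{Sko77} H.~Skoda, \emph{Fibr\'es holomorphes \`a base et \`a fibre de Stein}, Invent. Math. \textbf{43} (1977).

\bibitem[Tro86]{Tro86} M.~Troyanov, \emph{Les surfaces euclidiennes \`a singularit\'es coniques}, Enseign. Math. \textbf{32} (1986).

\bibitem[Vee93]{Vee93} W.~A. Veech, \emph{Flat surfaces}, Amer. J. Math. \textbf{115} (1993).

\bibitem[ZT87]{ZT87} P.~G. Zograf and L.~A. Takhtadzhyan, \emph{On the uniformization of Riemann surfaces and on the Weil--Petersson metric on the Teichm\"uller and Schottky spaces}, Mat. Sb. \textbf{132} (1987).

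\end{thebibliography}

\end{document}
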